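\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\sprod}{\sideset{}{^*}\prod}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Degrees and transition points for divisor variances]{Exact degrees and transition points for symplectic and orthogonal variances of divisor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuperberg and Lal\'in showed that certain variances of the divisor function $d_k$ over $\F_q[T]$ are governed by piecewise polynomials $\gamma^S_k$ and $\gamma^O_k$, attached to the symplectic and orthogonal groups. They conjectured that the degrees are $2k^2+k-2$ and $2k^2-k-2$. We find the degree of every piece. The symplectic conjecture holds on all of them. The orthogonal conjecture holds except on the central piece for odd $k$, where the degree is smaller by exactly one. We also find the exact order of smoothness at every transition point, and we describe the underlying matrix integrals as piecewise quasi-polynomials. The degrees come from a formula for the leading coefficients in terms of Schur $Q$-functions.
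\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine the shape of two piecewise polynomials that govern mean squares of divisor sums in symplectic and orthogonal families. For an $M\times M$ matrix $U$, write $\det(1+xU)=\sum_i \mathrm{Sc}_i(U)x^i$. The object of study is
\begin{equation}\label{eq:I}
\int \Big|\sum_{i_1+\cdots+i_k=n}\mathrm{Sc}_{i_1}(U)\cdots \mathrm{Sc}_{i_k}(U)\Big|^2\,dU,
\end{equation}
where $dU$ is the Haar probability measure on a compact classical group.

Keating, Rodgers, Roditty-Gershon and Rudnick \cite{KR3} proved that, as $q\to\infty$, the variances of the divisor function $d_k$ in short intervals and in arithmetic progressions of $\F_q[T]$ are given by \eqref{eq:I} for the group $\mathrm U(M)$. They showed that this integral is $\gamma^U_k(n/M)M^{k^2-1}+O_k(M^{k^2-2})$, with $\gamma_k^U$ a piecewise polynomial on $[0,k]$. Basor, Ge and Rubinstein \cite{BGR} then proved that $\gamma^U_k$ is exactly $h^2+(k-h)^2-2$ times differentiable at each integer $0<h<k$.

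Kuperberg and Lal\'in \cite{KL1,KL2} found divisor problems, concerning quadratic residues and sectors, that lead instead to symplectic and orthogonal groups. Let $I^S_k(n;M)$ be the integral \eqref{eq:I} over $\mathrm{Sp}(M)$, where $M=2N$ and $k\ge1$. Let $I_k^O(n;M)$ be the integral over $\mathrm O(M)$, where $M\ge 1$ and $k\geq 2$. We drop the superscript in statements that cover both cases, and we put
\[
\begin{array}{llll}
m=\binom{k+1}{2},& D=2k^2+k-2,& \cJ=\{0,1,2,\dots,2k-1\}&\text{(symplectic case)},\\[4pt]
m=\binom{k}{2},& D=2k^2-k-2,& \cJ=\{0,2,4,\dots,2k-2\}&\text{(orthogonal case)}.
\end{array}
\]
Thus $D=k^2+2m-2$. Building on work of Medjedovic \cite{Med} on first moments, it is shown in \cite{KL2} that
\[
I_k(n;M)=\gamma_k(n/M)\,M^{D}+O_k(M^{D-1}).
\]
(There the functions are called $\gamma^S_{d_k,2}$ and $\gamma^O_{d_k,2}$, and the latter is normalized to be $2\gamma_k^O$.) The functional equation of the characteristic polynomial gives $\gamma_k(c)=\gamma_k(k-c)$.

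Theorems 1.2 and 1.6 of \cite{KL2} say that between consecutive points of $\frac12\Z$ the function $\gamma_k$ is a sum of polynomials of degree $D$. The leading terms of these polynomials might cancel, so this gives only the upper bound $D$ for the degree. Conjectures 1.4 and 1.8 of \cite{KL2} predict equality. On $[0,\frac12]$, and by symmetry on $[k-\frac12,k]$, equality follows from the explicit formulas in \cite{KL2}; see also \cite[Section 2]{KL3}. The question therefore concerns the other intervals, and we answer it for all of them.

\begin{thm}\label{thm:S}
Let $k\ge1$ and $0\le j<2k$. On $[\frac j2,\frac{j+1}2]$ the function $\gamma^S_k$ is a polynomial of degree exactly $2k^2+k-2$. Its leading coefficient has sign $(-1)^{jk}$.
\end{thm}

In the orthogonal case the half-integers turn out not to be transition points, and the conjecture has one family of exceptions.

\begin{thm}\label{thm:O}
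Let $k\ge2$ and $0\le h<k$. On $[h,h+1]$ the function $\gamma^O_k$ is a single polynomial.
\begin{enumerate}
\item If $2h+1\ne k$, its degree is exactly $2k^2-k-2$. The leading coefficient is negative if $k$ is odd and $2h+1>k$, and positive otherwise.
\item If $2h+1=k$, its degree is exactly $2k^2-k-3$, and the leading coefficient is positive.
\end{enumerate}
\end{thm}

The symmetry $c\mapsto k-c$ forces the degree to drop in case (2). The substance of that case is that it drops by no more than one. Proposition \ref{prop:top} gives a finite formula for each of the leading coefficients in these two theorems.

Our next result is the counterpart of the theorem of Basor, Ge and Rubinstein. Unlike in the unitary case, two singularities compete at the integers.

\begin{thm}\label{thm:smooth}
Let $c=j/2$ with $0\ne j\in\cJ$. Put $\mu(c)=4c(k-c)$ if $c\notin\Z$, and also in the orthogonal case if $c\in\{1,k-1\}$. Otherwise put
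\[
\mu(c)=\max\{4c(k-c),\ c(k-c)+m\}.
\]
Then $\gamma_k$ has $D-\mu(c)$ continuous derivatives at $c$, and the next derivative has a nonzero jump there.
\end{thm}

For example, on $(0,k)$ the function $\gamma^S_k$ has exactly $k^2+k-2$ continuous derivatives. Finally, we describe the integrals themselves, jointly in $n$ and $M$.

\begin{thm}\label{thm:exact}
For $j\in\cJ$ there are polynomials $R^+_j(n,M)$ and $R^-_j(n,M)$, of total degrees at most $D$ and $D-k^2$, such that $R^-_j=0$ for odd $j$ and
\begin{equation}\label{eq:exact}
I_k(n;M)=\sum_{j\in\cJ,\ jM/2\le n}\Big(R_j^+(n,M)+(-1)^{n-jM/2}R^-_j(n,M)\Big)\qquad(0\le n<kM).
\end{equation}
Let $c\in(0,k)$ be rational with reduced denominator $b$, and let $N$ run over the positive integers with $b\mid 2N$. Then $I^S_k(2cN;2N)$ is a polynomial in $N$ plus $(-1)^{2cN}$ times a polynomial of degree exactly $k^2+k-2$. In particular, it is a polynomial in $N$ if and only if $b$ is odd.
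\end{thm}

\begin{rem}
This sharpens and corrects \cite[Theorem 1.1]{KL2}, where polynomiality is asserted for all $b$. The need for a parity condition is visible in the formula $I^S_1(N;2N)=\lfloor (N+2)/2\rfloor$ of \cite{KL1}. For $\mathrm O(2N+1)$ and fixed $c$ the signs in \eqref{eq:exact} are constant, in agreement with \cite[Theorem 1.5]{KL2}. Our results concern the matrix integrals; we do not prove the number field conjectures of \cite{KL2,KL3} in which $\gamma^S_k$ appears.
\end{rem}

The main difficulty is that the residue calculus expresses a leading coefficient as a sum of large terms of both signs. We show that the generating polynomial of these terms is obtained by applying a Macdonald operator, with parameters $(0,-1)$, to the Cauchy kernel for Schur $Q$-functions. After expanding in eigenfunctions, all contributions have the same sign. The device of letting Macdonald operators act on a Cauchy kernel is familiar from \cite[Chapter VI]{Mac} and from the work of Borodin and Corwin \cite{BC}.

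Section \ref{sec:Q} contains the facts on $Q$-functions that we need. In Section \ref{sec:complex} we derive a residue formula and prove Theorem \ref{thm:exact}. Section \ref{sec:top} evaluates the two highest coefficients of each piece. Theorems \ref{thm:S}, \ref{thm:O} and \ref{thm:smooth} are proved in Sections \ref{sec:S}, \ref{sec:O} and \ref{sec:smooth}, and Section \ref{sec:ex} gives examples.

\section{Some results on Schur $Q$-functions}\label{sec:Q}

In this section all partitions are strict. Let $P_\lambda$ and $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ be Schur's functions, that is, the Hall--Littlewood functions with parameter $-1$. We write $\lambda\nearrow\mu$ if $\mu$ arises from $\lambda$ by adding one cell, and $1^k$ for $k$ variables equal to $1$. We use the following facts from \cite[III.2, III.4, III.5, III.8]{Mac}. First, $P_\lambda(1^k)>0$ if $\ell(\lambda)\le k$, and $P_\lambda$ vanishes in fewer than $\ell(\lambda)$ variables. The Cauchy and Pieri identities are
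\begin{equation}\label{eq:cauchy}
\prod_{i,l}\frac{1+x_iy_l}{1-x_iy_l}=\sum_\lambda P_\lambda(x)Q_\lambda(y),\qquad
\Big(\sum_i x_i\Big)P_\lambda(x)=\sum_{\mu:\,\lambda\nearrow\mu}P_\mu(x).
\end{equation}
The dual form of the latter is $Q_{\mu/(1)}=\sum_{\lambda\nearrow\mu}Q_\lambda$. Finally there is the branching rule
\begin{equation}\label{eq:branch}
Q_{\mu/\lambda}(1^k)=\sum_\nu[\mu/\nu]\,Q_{\nu/\lambda}(1^{k-1}).
\end{equation}
Here $[\mu/\nu]=0$ unless $\mu/\nu$ is a horizontal strip. In that case $[\mu/\nu]=2^r$, where $r$ is the number of $i\geq1$ such that the strip meets column $i$ but not column $i+1$.

For $0\le p\le k$ put $\bar p=k-p$, and define
\begin{equation}\label{eq:B}
\begin{gathered}
X=(1+z)(1-w),\qquad Y=(1-z)(1+w),\\
B_p(z,w)=(-1)^{\binom p2+p\bar p}\,(w-z)^p\,X^{\lfloor \bar p/2\rfloor}\,Y^{\lceil \bar p/2\rceil}.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:eigen}
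Let $\ell(\lambda)=p\le k$, and write $x_A=(x_i)_{i\in A}$. Then
\[
\sum_{A\subseteq\{1,\dots,k\}}(-1)^{\binom{|A|+1}2}z^{|A|}\prod_{i\in A,\ l\notin A}\frac{x_l+x_i}{x_l-x_i}\;P_\lambda(x_A)=B_p(z,0)\,P_\lambda(x_1,\dots,x_k).
\]
\end{lem}

\begin{proof}
Let $T_{q,l}$ replace $x_l$ by $qx_l$. By \cite[VI.3, VI.4]{Mac}, the operator
\[
\mathcal D(u)=\sum_{L\subseteq\{1,\dots,k\}}u^{|L|}t^{\binom{|L|}2}\prod_{l\in L,\ i\notin L}\frac{tx_l-x_i}{x_l-x_i}\prod_{l\in L}T_{q,l}
\]
acts on the Macdonald polynomial $P_\lambda(x;q,t)$ by the scalar $\prod_{i=1}^k(1+ut^{k-i}q^{\lambda_i})$. Set $q=0$ and then $t=-1$, and let $A$ be the complement of $L$. Since $\binom k2=\binom{|A|}2+\binom{|L|}2+|A||L|$, the operator in the lemma is $(-1)^{\binom k2}(-z)^k\mathcal D(-1/z)$. Its eigenvalue is
\[
(-1)^{\binom k2}(-z)^p\prod_{i=0}^{\bar p-1}\big((-1)^i-z\big)=B_p(z,0).\qedhere
\]
\end{proof}

The next inequality is needed only for Theorem \ref{thm:O}(2).

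\begin{lem}\label{lem:ineq}
If $\ell(\mu)=p\le k$, then $\sum_{\lambda\nearrow\mu}P_\lambda(1^k)\le p\,P_\mu(1^k)$.
\end{lem}

\begin{proof}
We use induction on $k$; the case $p=0$ is trivial. If $k=p$, then for $\ell(\lambda)\in\{p-1,p\}$ we have
\[
P_\lambda(x_1,\dots,x_p)=\det(x_i^{\lambda_l})\prod_{i<l}\frac{x_i+x_l}{x_i-x_l}.
\]
Hence $\sum_{\lambda\nearrow\mu}P_\lambda=(\sum_i x_i^{-1})P_\mu$ in $p$ variables, and equality holds.

Suppose that $k>p$. Put $E_\mu=Q_{\bar\mu}$ if $\mu=(\bar\mu,1)$, and $E_\mu=0$ if $\mu$ has no part $1$. After multiplication by $2^p$, the claim is that $Q_{\mu/(1)}+E_\mu\le pQ_\mu$ at $1^k$. We show that
\begin{equation}\label{eq:E}
E_\mu(1^k)\le\sum_\nu[\mu/\nu]\Big(E_\nu(1^{k-1})+(p-\ell(\nu))\,Q_\nu(1^{k-1})\Big).
\end{equation}
We may assume that $\mu=(\bar\mu,1)$, so that the left side is $\sum_\nu[\bar\mu/\nu]Q_\nu(1^{k-1})$. Let $\bar\mu/\nu$ be a horizontal strip. If $\nu$ has no part $1$, then $(\nu,1)$ is strict and $\mu/(\nu,1)$ is a horizontal strip in the same columns. Thus $[\bar\mu/\nu]Q_\nu=[\mu/(\nu,1)]E_{(\nu,1)}$. If $\nu$ has a part $1$, then $\ell(\nu)=p-1$, and $\bar\mu/\nu$ meets column $2$ but not column $1$. Thus $[\bar\mu/\nu]=[\mu/\nu]$. This proves \eqref{eq:E}.

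Add to \eqref{eq:E} the identity \eqref{eq:branch} with $\lambda=(1)$. Every $\nu$ that occurs has $\ell(\nu)\le p\le k-1$. By induction the right side is then at most $p\sum_\nu[\mu/\nu]Q_\nu(1^{k-1})=pQ_\mu(1^k)$.
\end{proof}

\section{A complex analysis approach}\label{sec:complex}

\subsection{Notation}
A starred product runs over pairs $i\le l$ in the symplectic case and over pairs $i<l$ in the orthogonal case. Let $m_r$ be the number of such pairs among $r$ indices, so that $m_k=m$ and $m_{2k}=D+2$. For $A\subseteq\{1,\dots,r\}$ put $\epsilon_i=-1$ if $i\in A$ and $\epsilon_i=1$ otherwise. We start from the autocorrelation formula
\begin{equation}\label{eq:auto}
Z(x_1,\dots,x_r):=\int\prod_{i=1}^r\det(1+x_iU)\,dU=\psum_A\ \prod_{i\in A}x_i^M\ \sprod_{i,l}\frac1{1-x_i^{\epsilon_i}x_l^{\epsilon_l}}.
\end{equation}
The prime means that $|A|$ is even in the orthogonal case, and it imposes no condition in the symplectic case. See \cite{CFKRS,BG}, and \cite[Section 1.1]{HPZ} for a statement covering all $M$. The additive analogue of a term of \eqref{eq:auto} is $e^{-\alpha_A}\Psi_A(\alpha)$, where
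\[
\alpha_A=\sum_{i\in A}\alpha_i,\qquad \Psi_A(\alpha)=\sprod_{i,l}\frac1{\epsilon_i\alpha_i+\epsilon_l\alpha_l}.
\]

Take $r=2k$ and divide the indices into two blocks of size $k$. Say that $A$ has \emph{type} $(a,b)$ if it has $a$ elements in the first block and $b$ in the second. Sum the terms of a given type. The result is symmetric within each block and has at most a simple pole where two variables of a block coincide, so it has no pole there. We may therefore specialize to $(x,\dots,x,y,\dots,y)$ or to $(s,\dots,s,t,\dots,t)$, and write
\[
Z(x,\dots,x,y,\dots,y)=\psum_{a,b}x^{aM}y^{bM}Z_{a,b}(x,y;M),\qquad
\Phi_{a,b}(s,t)=\sum_{A\text{ of type }(a,b)}e^{-\alpha_A}\Psi_A(\alpha).
\]

Such a specialization is computed by moving $\alpha_l$, or $\log x_l$, by $lu$ and averaging over a small circle around $u=0$. On this circle each term is finite. \emph{All estimates and limits of specialized sums below are taken term by term on such a circle.} Taking the constant term in $u$ also shows that $Z_{a,b}$ is a polynomial in $M$ whose coefficients are rational functions, regular where $xy(1-x^2)(1-y^2)(1-xy)(x-y)\ne0$. Likewise $e^{as+bt}\Phi_{a,b}$ is a polynomial in $1/s$, $1/t$, $1/(s+t)$ and $1/(s-t)$. Note that $\Phi_{a,b}(s,t)=\Phi_{b,a}(t,s)$.

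\subsection{A single block}
For $r=k$, let $\phi_a(s)$ be the value of $\sum_{|A|=a}e^{-\alpha_A}\Psi_A(\alpha)$ at $(s,\dots,s)$, and put $f_a(c)=\Res_{s=0}e^{cs}\phi_a(s)$. For instance $f_0(c)=2^{-m}c^{m-1}/(m-1)!$.

We use the following consequence of the uniqueness of Laplace transforms. Suppose that $F$ is integrable with compact support, and that $\int e^{-sc}F(c)\,dc$ is a finite sum $\sum_a\varphi_a(s)$ with $e^{as}\varphi_a(s)\in\C[1/s]$. Then, wherever $F$ is continuous,
\begin{equation}\label{eq:inv}
F(c)=\sum_{a<c}\Res_{s=0}e^{cs}\varphi_a(s)=\sum_{a\le c}\Res_{s=0}e^{cs}\varphi_a(s)=-\sum_{a>c}\Res_{s=0}e^{cs}\varphi_a(s).
\end{equation}
The last equality holds because the transform is entire.

\begin{lem}\label{lem:f}
In the symplectic case, $\sum_a\phi_a$ is the Laplace transform of a compactly supported density $f$ that is continuous and positive on $(0,k)$. In the orthogonal case with $k\ge4$, the sums over even and over odd $a$ are the transforms of compactly supported densities $f^+$ and $f^-$ that are continuous and positive on $(1,k-1)$. At an integer $2\le h\le k-2$, each of these densities is at most $\frac{m}{m!}\big(\frac{h+1}2\big)^m$.
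\end{lem}

\begin{proof}
We have $Z(x_1,\dots,x_k)=\sum s_\lambda(x_1,\dots,x_k)$, where $\lambda_1\le M$, and $\lambda$ has even rows in the symplectic case and even columns in the orthogonal case; see \cite{BG} and \cite[Sections 3 and 7]{KL2}. Expand the Schur functions over Gelfand--Tsetlin patterns. In the orthogonal case the top row of a pattern is determined by the next one. After division by $M$, the patterns therefore fill a convex polytope $\Pi\ni0$ of dimension $m$. By Riemann sums,
\[
M^{-m}Z(e^{-\alpha_1/M},\dots,e^{-\alpha_k/M})\longrightarrow\int_\Pi e^{-\sum\alpha_i\tau_i}\,d\nu.
\]
Here $\nu$ is a positive multiple of Lebesgue measure, and $\tau\colon\Pi\to[0,1]^k$ is the linear weight map. Rectangular $\lambda$ show that the image of $\tau$ contains all vertices of the cube in the symplectic case, and those with even coordinate sum in the orthogonal case.

By \eqref{eq:auto}, $f$ or $f^+$ is the density of $\tau^+=\sum\tau_i$. In the orthogonal case the sum over odd $|A|$ in \eqref{eq:auto} equals $x_1^MZ(1/x_1,x_2,\dots,x_k)$, so $f^-$ is the density of $\tau^-=\tau^++1-2\tau_1$. The density of an affine function on a convex body is continuous and positive in the interior of its range. This gives the first two assertions.

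The cone over the slice $\tau^\pm=h$, with vertex at a point of $\Pi$ where $\tau^\pm=h-1$, shows that the density at $h$ is at most
\[
m\,\nu\{\tau^\pm\le h\}\le m\,\nu\{\tau^+\le h+1\}\le m(h+1)^m\,\nu\{\tau^+\le1\}.
\]
The last step uses convexity and $0\in\Pi$. By \eqref{eq:inv}, $\nu\{\tau^+\le1\}=\int_0^1f_0=2^{-m}/m!$.
\end{proof}

\subsection{The residue formula}
Put $\theta_{a,b}=2$ for $a<b$ and $\theta_{b,b}=1$. For $j\in\cJ$ define $H_j=H_j'+H_j''$ by
\begin{equation}\label{eq:H}
H_j'(\xi)=2\psum_{\substack{a\le b\\ 2b=j}}\theta_{a,b}\Res_{s=0}\Phi_{a,b}(s,\xi-s),\qquad
H_j''(\xi)=-2\sum_{\substack{a>b\\ a+b=j}}\Res_{s=\xi/2}\Phi_{a,b}(s,\xi-s).
\end{equation}
Then $e^{j\xi/2}H_j(\xi)$ is a polynomial in $1/\xi$, so $g_j(c)=\Res_{\xi=0}e^{c\xi}H_j(\xi)$ is a polynomial in $c$.

\begin{prop}\label{prop:res}
For $0\le c<k$ we have $\gamma_k(c)=\sum_{j\in\cJ,\ j\le2c}g_j(c)$.
\end{prop}

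\begin{proof}[Proof of Proposition \ref{prop:res} and Theorem \ref{thm:exact}]
Fix $0<\zeta<1$. Put $y=\zeta/x$ and $\omega_{a,b}=x^{aM}y^{bM}Z_{a,b}\,dx/x$. The secular coefficients are real, so $I_k(n;M)$ is the coefficient of $x^ny^n$ in $Z(x,\dots,x,y,\dots,y)$. Hence
\[
\sum_nI_k(n;M)\zeta^n=\psum_{a,b}\frac1{2\pi i}\oint\omega_{a,b},
\]
on a circle whose radius lies between $\sqrt\zeta$ and $1$. The possible poles are $0$, $\pm\zeta$, $\pm\sqrt\zeta$, $\pm1$ and $\infty$.

As $x\to0$, exactly $k+a-b$ of the numbers $x_i^{\epsilon_i}$ tend to infinity. Every factor of the starred product in \eqref{eq:auto} stays bounded, and for $a\ge b$ at least $m\ge1$ of them tend to zero. So $\omega_{a,b}$ is regular at $0$ if $a\ge b$. Similarly it is regular at $\infty$ if $a\le b$. We move the contour outwards when $a\le b$ and inwards when $a>b$. The map $x\mapsto-x$ preserves $\omega_{a,b}$, because $(a+b)M$ is even, and the map $x\mapsto\zeta/x$ takes it to $-\omega_{b,a}$. It follows that $\sum_nI_k(n;M)\zeta^n=\sum_{j\in\cJ\cup\{2k\}}\zeta^{jM/2}W_j(\zeta)$, where
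\begin{equation}\label{eq:W}
\zeta^{jM/2}W_j(\zeta)=-2\psum_{\substack{a\le b\\2b=j}}\theta_{a,b}\Res_{x=1}\omega_{a,b}+2\sum_{\substack{a>b\\a+b=j}}\Res_{x=\sqrt\zeta}\omega_{a,b}.
\end{equation}

Compute these residues on small fixed circles in the variables $\log x$ and $\log(x/\sqrt\zeta)$. This shows that $W_j$ is a polynomial in $M$ with coefficients rational in $\zeta$. In $\C^\times$, the first sum has poles only at $\pm1$ and the second only at $1$. On these circles the factors of the starred product stay bounded as $\zeta\to0$ or $\zeta\to\infty$. If $j<2k$, at least one of them tends to zero as $\zeta\to\infty$. So each $W_j$ is regular at $0$, and it vanishes at $\infty$ for $j\in\cJ$. Partial fractions now give \eqref{eq:exact}, with the polynomials
\[
R_j^\pm(n,M)=\frac1M\Res_{\xi=0}e^{(n/M-j/2)\xi}\,W_j(\pm e^{-\xi/M}),
\]
and $R_j^-=0$ for odd $j$.

Put $x=e^{-s/M}$ and $\zeta=e^{-\xi/M}$ with $|\xi|=1$, and let $M\to\infty$. Then $M^{-D-1}\omega_{a,b}$ tends to $-\Phi_{a,b}(s,\xi-s)\,ds$, uniformly on the circles $|s|=\frac14$ and $|s-\frac\xi2|=\frac14$. Hence $M^{-D}R_j^+(cM,M)\to g_j(c)$ for every real $c$. Thus $R^+_j$ has total degree at most $D$, and its part of degree $D$ is $M^Dg_j(n/M)$.

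If instead $\zeta=-e^{-\xi/M}$, the $k^2$ factors that involve both blocks tend to $\frac12$. In the variables $s$ and $t=\xi-s$ the double residue then factors, and
\[
M^{2-2m}R^-_{2b}(cM,M)\longrightarrow2^{1-k^2}\psum_{a\le b}\theta_{a,b}f_a(c)f_b(c).
\]
So $R_j^-$ has total degree at most $2m-2=D-k^2$, and Proposition \ref{prop:res} follows. In the symplectic case, \eqref{eq:inv} shows that the sum of these limits over $b\le c$ is $2^{1-k^2}f(c)^2$. This is positive for $0<c<k$ by Lemma \ref{lem:f}. Finally, the parity of $2cN$ is constant if $c$ has odd denominator, and it alternates otherwise.
\end{proof}

\section{The two highest coefficients}\label{sec:top}

In this section and the next two, fix $c\in(0,k)$ with $2c\notin\Z$, and put $j=\lfloor2c\rfloor$ and $h=\lfloor c\rfloor$. For $x$ near $c$ write
\[
\gamma_k(x)=\sum_{i=0}^D\Lambda_i(c)\frac{(x-k/2)^{D-i}}{(D-i)!}.
\]
Define a linear functional on polynomials in $z$ and $w$ by
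\[
\cL(T)=\sum_{a+b\le j}\sgn(c-b)\,[z^aw^b]T.
\]
Let $T^\circ$ be $T$ in the symplectic case, and the part of $T$ of even total degree in the orthogonal case.

\begin{prop}\label{prop:top}
For $0\le p\le k$ put
\[
\beta_p=\sum_{\substack{\lambda\text{ strict},\ \ell(\lambda)=p\\ |\lambda|<m}}P_\lambda(1^k)\,Q_\lambda(1^k)\binom{2m-2}{m-1-|\lambda|}.
\]
Then
\begin{equation}\label{eq:L0}
\Lambda_0(c)=2^{1-2m}\sum_{p=0}^k\beta_p\,\cL(B_p^\circ).
\end{equation}
If $m\ge2$, then also
\begin{equation}\label{eq:L1}
\Lambda_1(c)=2^{-2m}\sum_{p=0}^{k-1}\beta'_p\,\cL\Big(\Big(\frac{1-w}{1+w}B_p\Big)^{\circ}\Big),
\end{equation}
where $\beta'_p=[v^{m-1}](1+v)^{2m-3}\Omega'_p(v)$ and $\Omega'_p$ is given by \eqref{eq:Omega}. We have $\beta'_p\ge0$ and $\beta'_0>0$.
\end{prop}

Since $\beta_p>0$ exactly when $\binom{p+1}2<m$, the sum \eqref{eq:L0} has positive weights for $p\le k-1$ in the symplectic case and for $p\le k-2$ in the orthogonal case. The other weights vanish.

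\begin{proof}
\emph{Step 1: reduction to one residue.} Let $\Phi^{(i)}_{a,b}(s,t)$ be the specialization of $\sum_A(\sum_l\epsilon_l\alpha_l)^i\Psi_A(\alpha)$, with $A$ of type $(a,b)$. It is homogeneous of degree $i-D-2$, and
\[
e^{k(s+t)/2}\Phi_{a,b}=\sum_{i\ge0}\frac{\Phi^{(i)}_{a,b}}{2^ii!}.
\]
The residues of $\Phi^{(i)}_{a,b}(s,\xi-s)$ in $s$ are multiples of $\xi^{i-D-1}$. So for $i\in\{0,1\}$, Proposition \ref{prop:res} gives
\[
\Lambda_i(c)=2^{1-i}\Big(\psum_{a\le b<c}\theta_{a,b}\,\rho_{a,b}-\psum_{\substack{a>b\\a+b\le j}}\Res_{s=1/2}\Phi^{(i)}_{a,b}(s,1-s)\Big),
\]
where $\rho_{a,b}=\Res_{s=0}\Phi^{(i)}_{a,b}(s,1-s)$.

As $s\to\infty$ with $t=1-s$, exactly $m_{k+a-b}+m_{k-a+b}=2m+(a-b)^2$ factors of $\Psi_A$ have size $1/|s|$, and the others are bounded. Also $\sum\epsilon_l\alpha_l=2(b-a)s+O(1)$. Thus $\Phi^{(i)}_{a,b}(s,1-s)=O(|s|^{-2})$ for $i\le1$, and its residues at $0,\frac12,1$ add up to zero. By symmetry the residue at $1$ is $-\rho_{b,a}$, so the residue at $\frac12$ is $\rho_{b,a}-\rho_{a,b}$. Collecting the coefficient of each $\rho_{a,b}$, we find
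\[
\Lambda_i(c)=2^{1-i}\psum_{a+b\le j}\sgn(c-b)\,\rho_{a,b}.
\]

Let $T_i(z,w)$ be the specialization of
\begin{equation}\label{eq:T}
\sum_{a,b}z^aw^b\sum_{A\text{ of type }(a,b)}\Big(\sum_l\epsilon_l\alpha_l\Big)^i\prod_{l\le l'}\frac{\alpha_l+\alpha_{l'}}{\epsilon_l\alpha_l+\epsilon_{l'}\alpha_{l'}},
\end{equation}
with no parity restriction. The factors with $l=l'$ have product $1$ when $|A|$ is even, and $\Psi_\emptyset$ specializes to $(4st)^{-m}(s+t)^{-k^2}$. In both cases, therefore,
\begin{equation}\label{eq:Li}
\Lambda_i(c)=2^{1-i}\Res_{s=0}\frac{\cL(T_i^\circ)}{(4st)^m},\qquad t=1-s.
\end{equation}

\emph{Step 2: reduction to $w=0$.} Let $\Delta$ be the Vandermonde determinant. The product in \eqref{eq:T} equals $(\prod\epsilon_l)\,\Delta(\epsilon_1\alpha_1,\dots,\epsilon_{2k}\alpha_{2k})/\Delta(\alpha)$. Multiplying $\Delta$ by the sum of its variables raises its top exponent by one. By multilinearity, \eqref{eq:T} is thus
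\[
\frac1{\Delta(\alpha)}\det\Big[\alpha_l^{\,r}\big(1-(-1)^rz_l\big)\Big]_{1\le l\le2k,\ r\in\{0,1,\dots,2k-2,\,2k-1+i\}},
\]
where $z_l$ is $z$ on the first block and $w$ on the second. Here $k+i$ of the exponents $r$ are even and $k-i$ are odd. Laplace expansion along the first block shows that $T_i$ lies in the span $\mathcal V_i$ of
\[
\big((1-z)(1-w)\big)^i\,X^{r}Y^{k-i-r}\qquad(0\le r\le k-i).
\]
These polynomials remain linearly independent at $w=0$, so an element of $\mathcal V_i$ is determined by its restriction to $w=0$. Since $w-z=(Y-X)/2$, we have $B_p\in\mathcal V_0$. For $p<k$ we also have $\frac{1-w}{1+w}B_p\in\mathcal V_1$.

\emph{Step 3: evaluation.} At $w=0$ only subsets $A$ of the first block contribute. For $\alpha=(x_1,\dots,x_k,t,\dots,t)$ the product in \eqref{eq:T} is then
\[
(-1)^{\binom{|A|+1}2}\prod_{\substack{r\in A\\ l\le k,\ l\notin A}}\frac{x_l+x_r}{x_l-x_r}\ \prod_{r\in A}\Big(\frac{t+x_r}{t-x_r}\Big)^k.
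\]
For $|x_r|<|t|$, the last product is $\sum_\lambda P_\lambda(x_A)Q_\lambda(1^k)t^{-|\lambda|}$ by \eqref{eq:cauchy}. From now on put $v=s/t$, and let all $P$- and $Q$-functions without arguments be evaluated at $1^k$. Lemma \ref{lem:eigen} and Step 2 give
\[
T_0=\sum_{p=0}^k\Omega_p(v)B_p,\qquad\Omega_p(v)=\sum_{\ell(\lambda)=p}P_\lambda Q_\lambda v^{|\lambda|}.
\]

For $T_1$ we write $\sum\epsilon_l\alpha_l=\sum\alpha_l-2\alpha_A$ and use the Pieri identity before Lemma \ref{lem:eigen}. This gives $T_1(z,0)=t\sum_{p\le k}\Omega'_p(v)B_p(z,0)$, where
\begin{equation}\label{eq:Omega}
\Omega'_p(v)=\sum_{\ell(\mu)=p}v^{|\mu|}P_\mu\Big(k(1+v)Q_\mu-2\sum_{\lambda\nearrow\mu}Q_\lambda\Big).
\end{equation}
Since $T_1\in\mathcal V_1$ vanishes at $z=1$, as does $B_p$ for $p<k$, we have $\Omega'_k=0$. Step 2 now yields
\[
T_1=t\,\frac{1-w}{1+w}\sum_{p<k}\Omega'_p(v)B_p.
\]
The substitution $s=v/(1+v)$, $t=1/(1+v)$ shows that
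\[
\Res_{s=0}\frac{t^i\,\Omega(v)}{(4st)^m}=4^{-m}[v^{m-1}](1+v)^{2m-2-i}\,\Omega(v)
\]
for any power series $\Omega$. So \eqref{eq:Li} gives \eqref{eq:L0} and \eqref{eq:L1}.

\emph{Step 4: positivity.} In \eqref{eq:Omega}, $2Q_\lambda$ equals $2^pP_\lambda+Q_\lambda$ if $\ell(\lambda)=p$, and $2^pP_\lambda$ if $\ell(\lambda)=p-1$. Therefore
\[
\Omega'_p=\sum_{\ell(\mu)=p}v^{|\mu|}Q_\mu\Big(kP_\mu-\sum_{\lambda\nearrow\mu}P_\lambda\Big)+\sum_{\ell(\lambda)=p}v^{|\lambda|+1}Q_\lambda\Big(kP_\lambda-\sum_{\substack{\mu:\,\lambda\nearrow\mu\\ \ell(\mu)=p}}P_\mu\Big).
\]
The first bracket is nonnegative by Lemma \ref{lem:ineq}, and the second by the Pieri identity. Hence $\beta'_p\ge0$. As $\Omega'_0=k(1+v)$, we have $\beta'_0>0$.
\end{proof}

We shall evaluate $\cL$ by means of two rules:
\begin{align}
\cL\big((w-z)T\big)&=-2\,[z^{j-h-1}w^h]\,\frac T{1-z}&&\text{for every }T,\label{eq:rule1}\\
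\cL(T)&=[z^hw^h]\,\frac T{(1-z)(1-w)}&&\text{if }T(z,w)=T(w,z).\label{eq:rule2}
\end{align}
The first is immediate on monomials. In the second, the terms of $\cL(T)$ with $a>c$ cancel those with $b>c$.

\section{The degree in the symplectic case}\label{sec:S}

By Proposition \ref{prop:res} and \eqref{eq:L0}, Theorem \ref{thm:S} follows from the next lemma. (The endpoints of the intervals are covered by the continuity of $\gamma_k$, which is part of Theorem \ref{thm:smooth}.)

\begin{lem}
For $0\le p<k$ we have $(-1)^{jk}\cL(B_p)\ge0$. The inequality is strict for at least one such $p$.
\end{lem}

\begin{proof}
First let $p\ge1$. Put $u=w$ if $\bar p$ is odd, and $u=z$ if $\bar p$ is even. By \eqref{eq:rule1},
\begin{equation}\label{eq:LB}
\cL(B_p)=-2(-1)^{\binom p2+p\bar p}\,[z^{j-h-1}w^h]\,(1+u)K,
\end{equation}
where
\[
K=(w-z)^{p-1}(1-z^2)^{\lfloor(\bar p-1)/2\rfloor}(1-w^2)^{\lfloor\bar p/2\rfloor}.
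\]
A monomial $z^aw^b$ occurs in $K$ only if $a+b\equiv p-1\pmod2$. In that case every contribution to it has the sign $(-1)^{a+(a+b-p+1)/2}$. So only the term $u^\delta$ of $1+u$ matters, where $\delta\in\{0,1\}$ and $\delta\equiv j-p\pmod2$. Thus $\cL(B_p)$ is zero or has sign $(-1)^\sigma$, with
\[
\sigma=\binom p2+p\bar p+j-h+\delta(\bar p+1)+\Big\lfloor\frac{j-p}2\Big\rfloor.
\]
Modulo $2$ we have $\binom p2\equiv\lfloor\frac p2\rfloor$ and $\lfloor\frac{j-p}2\rfloor\equiv h+\lfloor\frac p2\rfloor+(j+1)p$. Hence
\[
\sigma\equiv p\bar p+j+(j+p)(\bar p+1)+(j+1)p\equiv j(p+\bar p)=jk\pmod 2,
\]
as required.

Now let $p=0$. If $k=2\kappa$, then $B_0=(1-z^2)^\kappa(1-w^2)^\kappa$, and \eqref{eq:rule2} gives
\begin{equation}\label{eq:B0}
\cL(B_0)=\binom{\kappa-1}{\lfloor h/2\rfloor}^2>0.
\end{equation}
If $k=2\kappa+1$, then $B_0=\big((1-zw)+(w-z)\big)(1-z^2)^\kappa(1-w^2)^\kappa$. With $u_i=[z^i](1-z^2)^\kappa/(1-z)$, the two rules give
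\[
\cL(B_0)=u_h^2-u_{h-1}^2-2u_{j-h-1}(u_h-u_{h-1})=(-1)^j(u_h-u_{h-1})^2.
\]
For even $h$ this is $(-1)^j\binom\kappa{h/2}^2\ne0$. For odd $h$ we have $k\ge3$, and \eqref{eq:LB} gives $|\cL(B_2)|=2\binom{\kappa-1}{(h-1)/2}^2\ne0$.
\end{proof}

\section{The degree in the orthogonal case}\label{sec:O}

We prove Theorem \ref{thm:O}. Since $\cJ$ consists of even integers, Proposition \ref{prop:res} shows that $\gamma^O_k$ is a polynomial between consecutive integers. We may thus take $j=2h$. Put $\kappa=\lfloor k/2\rfloor$ and
\[
C_r=(-1)^r(w-z)^{2r}(XY)^{\kappa-r}\qquad(0\le r\le\kappa).
\]
Recall that $XY=(1-z^2)(1-w^2)$. For $r<\kappa$ let
\[
F_r(y)=\sum_iy^i\,[z^iw^i]\,\frac{C_r}{XY}.
\]
With $y=zw$ and $\eta=-z/w-w/z$ we have $-(w-z)^2=y(2+\eta)$ and $XY=1+y^2+y\eta$. Every power of $\eta$ has a nonnegative constant term. Consequently
\begin{equation}\label{eq:F}
F_r(y)=\sum_{i=r}^{\kappa-1}a_{r,i}\,y^i(1+y^2)^{\kappa-1-i},\qquad a_{r,i}\ge0,\quad a_{r,r}=\binom{2r}r.
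\end{equation}
Since $C_r$ has even total degree, \eqref{eq:rule2} shows that for any polynomial $R$,
\begin{equation}\label{eq:LC}
\cL\big(R(zw)C_r\big)=[y^h]\,R(y)(1+y)F_r(y)\qquad(r<\kappa).
\end{equation}

\subsection{Even $k$}
From \eqref{eq:B} and $Y=(1-zw)+(w-z)$ we get $B_p^\circ=C_{\lceil p/2\rceil}$. Only $p\le k-2$ contributes to \eqref{eq:L0}, so $\lceil p/2\rceil<\kappa$. Every term is nonnegative by \eqref{eq:F} and \eqref{eq:LC}, and the term $p=0$ is positive by \eqref{eq:B0}. Hence $\Lambda_0(c)>0$.

\subsection{Odd $k$, away from the center}
Here $B_{2r}=YC_r$ and $B_{2r+1}=(w-z)C_r$. So $B_{2r}^\circ=(1-zw)C_r$ and $B_{2r+1}^\circ=0$, and
\[
\Lambda_0(c)=2^{1-2m}\sum_{r<\kappa}\beta_{2r}\,[y^h](1-y^2)F_r(y).
\]
By the symmetry and unimodality of binomial coefficients, the coefficient of $y^h$ in $y^i(1-y^2)(1+y^2)^{\kappa-1-i}$ is nonnegative for $h<\kappa$ and zero for $h=\kappa$. If $h<\kappa$, the term $r=h$ of the sum is $\beta_{2h}\binom{2h}h>0$. Thus $\Lambda_0(c)>0$ for $h<\kappa$, and $\Lambda_0(c)=0$ for $h=\kappa$. As $D$ is odd, the symmetry of $\gamma^O_k$ gives $\Lambda_0(c)<0$ for $h>\kappa$.

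\subsection{The central interval}
Let $k=2\kappa+1\ge3$ and $h=\kappa$. It remains to show that $\Lambda_1(c)>0$, and we examine each term of \eqref{eq:L1}.

For $p=2r$, the even part of $\frac{1-w}{1+w}B_p=(1-z)(1-w)C_r$ is $(1+zw)C_r$. If $r<\kappa$, its image under $\cL$ is $[y^\kappa](1+y)^2F_r(y)\ge0$. This is positive for $r=0$, by the term $i=0$ of \eqref{eq:F}. If $r=\kappa$, then \eqref{eq:rule1} gives the value $2\binom{2\kappa-1}{\kappa}>0$.

For $p=2r+1$ we have $r<\kappa$, and the even part of $\frac{1-w}{1+w}B_p$ is $-2w(w-z)C_r/(1-w^2)$. By \eqref{eq:rule1} its image under $\cL$ is
\[
4\,[z^{\kappa-1}w^{\kappa-1}]\,(1+z)\frac{C_r}{XY}=4\,[y^{\kappa-1}]F_r(y)\ge0.
\]
Since $\beta'_p\ge0$ and $\beta'_0>0$, we conclude that $\Lambda_1(c)>0$. This proves Theorem \ref{thm:O}.\qed

\section{The transition points}\label{sec:smooth}

Now let $j$ be any nonzero element of $\cJ$. By Proposition \ref{prop:res}, the polynomial representing $\gamma_k$ changes by $g_j$ at $j/2$. If $e^{j\xi/2}H_j(\xi)\sim C\xi^{-r-1}$ as $\xi\to\infty$, with $C\ne0$ and $r\geq0$, then $g_j$ vanishes to order exactly $r$ at $j/2$, and $\gamma_k^{(r)}$ jumps by $C$. So we need the asymptotics of the two sums in \eqref{eq:H}. The computation parallels the wall-crossing formula of Guillemin, Lerman and Sternberg \cite{GLS} for Duistermaat--Heckman measures, but we carry it out directly.

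For a rectangular partition, the bialternant formula reads
\[
s_{(M^j)}(x_1,\dots,x_r)=\sum_{|A|=j}\ \prod_{i\in A}x_i^M\prod_{i\in A,\ l\notin A}\frac1{1-x_l/x_i}.
\]
Consequently
\begin{equation}\label{eq:gr}
\sum_{|A|=j}e^{-\alpha_A}\prod_{i\in A,\ l\notin A}\frac1{\alpha_l-\alpha_i}=\lim_{M\to\infty}M^{-j(r-j)}s_{(M^j)}(e^{-\alpha_1/M},\dots,e^{-\alpha_r/M}).
\end{equation}
By Weyl's dimension formula, the value at $(t,\dots,t)$ is $V(j,r-j)e^{-jt}$, where
\[
V(a,b)=\prod_{i=1}^a\prod_{l=1}^b\frac1{i+l-1}.
\]
For $r=2k$ and $\alpha=(s,\dots,s,t,\dots,t)$, Gelfand--Tsetlin patterns show that \eqref{eq:gr} equals $\int e^{-sx-t(j-x)}\psi_j(x)\,dx$. Here $\psi_j$ is the density of a linear function on a convex polytope of volume $V(j,2k-j)$. It is symmetric about $j/2$ and supported on an interval of length $\min(j,2k-j)\le k$. It is log-concave by the Brunn--Minkowski inequality. Hence it is continuous at $j/2$, and
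\begin{equation}\label{eq:A}
\mathcal A_j:=\psi_j(j/2)\ge V(j,2k-j)/k.
\end{equation}

\begin{prop}\label{prop:jump}
The following hold as $\xi\to\infty$.
\begin{enumerate}
\item $e^{j\xi/2}H''_j(\xi)\sim(-1)^{m_j}\mathcal A_j\,\xi^{j(2k-j)-D-2}$.
\item Let $1\le h\le k-1$ in the symplectic case, and $2\le h\le k-2$ in the orthogonal case. Then
\[
e^{h\xi}H'_{2h}(\xi)\sim(-1)^{hk+m_h}\mathcal B_h\,\xi^{h(k-h)+m-D-2},\qquad\mathcal B_h=2^{2+h(k-h)-m}\,V(h,k-h)f(h)>0.
\]
In the orthogonal case, $f$ means $f^+$ for even $h$ and $f^-$ for odd $h$.
\item In the orthogonal case, $e^\xi H_2'(\xi)=O(\xi^{2(k-1)-D-1})$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $s=(\xi+u)/2$ and $t=(\xi-u)/2$, with $|u|=1$. The factors of $\Psi_A$ with $\epsilon_i=\epsilon_l$ have product
\[
(-1)^{m_j}\xi^{j(2k-j)-D-2}\big(1+O(1/\xi)\big).
\]
The other factors are those in \eqref{eq:gr}. Write the terms of type $(a,j-a)$ in \eqref{eq:gr} as $e^{-jt}\varphi_a(u)$, so that $\sum_a\varphi_a$ is the Laplace transform of $\psi_j$. Since $ds=du/2$, the coefficient that we need is
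\[
-\sum_{a>j/2}\Res_{u=0}e^{ju/2}\varphi_a(u),
\]
and this is $\psi_j(j/2)$ by \eqref{eq:inv}.

(2) Let $|s|=1$ and $t=\xi-s$, and let $A$ have type $(a,h)$. Up to factors $1+O(1/\xi)$, the pairs that involve both blocks contribute $(-1)^{hk}\xi^{-k^2}$ to $\Psi_A$. The pairs in the second block with equal signs contribute $(-1)^{m_h}(2\xi)^{h(k-h)-m}$. What remains of the second block sums to $V(h,k-h)e^{-ht}$ by \eqref{eq:gr}, and the first block sums to $\phi_a(s)$. Therefore
\[
e^{h\xi}\Res_{s=0}\Phi_{a,h}(s,\xi-s)=(-1)^{hk+m_h}\,\xi^{-k^2}(2\xi)^{h(k-h)-m}\big(V(h,k-h)f_a(h)+O(1/\xi)\big).
\]
By \eqref{eq:inv} and Lemma \ref{lem:f}, $\sum'_{a\le h}\theta_{a,h}f_a(h)=2f(h)>0$.

(3) By the parity condition, only $(a,b)=(1,1)$ occurs. Exactly $2(k-1)$ factors of $\Psi_A$ have opposite signs within one block. Each of the other factors has Taylor coefficients that are homogeneous of degree at most $-1$ in $(s,t)$. So $e^{s+t}\Phi_{1,1}$ is a sum of homogeneous terms of degree at most $2(k-1)-D-2$. Taking the residue in $s$ raises degrees by one.
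\end{proof}

The exponents in (1) and (2) coincide when $j=2h$ and $3h(k-h)=m$. This is a Pell equation with infinitely many solutions, and the two signs can be opposite. We must rule out cancellation.

\begin{lem}\label{lem:tie}
Let $h$ be as in Proposition \ref{prop:jump}(2), with $h\le k/2$ and $3h(k-h)=m$. Then $(-1)^{m_{2h}}\mathcal A_{2h}+(-1)^{hk+m_h}\mathcal B_h\ne0$.
\end{lem}

\begin{proof}
If $h=1$, we are in the symplectic case and $k\in\{2,3\}$. For $k=2$ both terms are negative. For $k=3$, \eqref{eq:A} gives $\mathcal A_2\ge1/8640$, while $f(1)=f_0(1)$ gives $\mathcal B_1=1/61440$.

Let $h\ge2$. Then $k\geq4$, $m\ge6(k-2)$ and $3\mid m$. This forces $k\ge8$ in the symplectic case and $k\ge12$ in the orthogonal case. It follows that $m\ge\max(36,4k)$ and $m\le\frac9{16}k^2$. The latter gives $h\le k/4$, and so $e(h+1)\le2m/k$ in these ranges of $k$. Lemma \ref{lem:f} and $m!\ge(m/e)^m$ now give $f(h)\le mk^{-m}$. Writing $V=V(h,k-h)$, we obtain
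\[
\mathcal B_h\le4m\,2^{-2m/3}k^{-m}V.
\]

The product defining $1/V$ has $m/3$ factors, with mean $k/2$. Thus $V\ge(2/k)^{m/3}$. Group the factors of $V(2h,2k-2h)$ into $2\times2$ squares and use $(2r-1)(2r)^2(2r+1)\le16r^4$. This gives $V(2h,2k-2h)\ge16^{-m/3}V^4$. By \eqref{eq:A},
\[
\mathcal A_{2h}\ge2^{-m/3}k^{-m-1}V.
\]
Hence $\mathcal A_{2h}/\mathcal B_h\ge2^{m/3}/(4km)\ge2^{m/3}/m^2>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By symmetry we may assume that $c=j/2\le k/2$. If $j$ is odd, then $H'_j=0$. If $j=2$ in the orthogonal case, then $H''_2$ dominates $H'_2$ by parts (1) and (3) of Proposition \ref{prop:jump}. In the remaining cases parts (1) and (2) apply, and Lemma \ref{lem:tie} excludes cancellation. So in every case
\[
e^{c\xi}H_j(\xi)\sim C\xi^{\mu(c)-D-2},\qquad C\ne0.
\]
As $\mu(c)\le D$, the polynomial $g_j$ vanishes at $c$ to order exactly $D+1-\mu(c)\geq 1$.
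\end{proof}

\section{Some low degree cases}\label{sec:ex}

In the symplectic case with $k=2$ we have $\beta_0=6$ and $\beta_1=64$. By \eqref{eq:L0}, the values of $16\Lambda_0$ on the four intervals are $3,67,67,3$. Since $\psi_1(x)=x(1-x)$, the sixth derivative jumps by $-\frac14$ at $c=\frac12$. The first derivative vanishes at $c=1$, and this determines the one remaining coefficient. On $[\frac12,1]$ we find
\[
\gamma^S_2(c)=\frac{c^8}{215040}+\frac{(c-\frac12)^8}{10080}+\frac{(c-\frac12)^7}{5040}-\frac{(c-\frac12)^6}{2880}.
\]
As a check, the third derivative of this polynomial vanishes at $1$, and its fifth derivative there is $\frac{11}{96}$. By symmetry the fifth derivative of $\gamma_2^S$ jumps by $-\frac{11}{48}$. This agrees with $-\mathcal A_2-\mathcal B_1=-\frac16-\frac1{16}$.

In the symplectic case with $k=3$ we have $(\beta_0,\beta_1,\beta_2)=(252,\,82692,\,46080)$. The values of $2^{11}\Lambda_0$ on the six intervals are
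\[
252,\quad-165636,\quad92160,\quad-92160,\quad165636,\quad-252.
\]

In the orthogonal case with $k=3$ we have $\gamma^O_3(c)=\frac3{16}\,c^{13}/13!$ on $[0,1]$, and $(\beta'_0,\beta'_1,\beta'_2)=(18,576,0)$. By \eqref{eq:L1}, the leading term on $[1,2]$ is $\frac{585}{16}\,c^{12}/12!$. This is the first interval on which the conjectured orthogonal degree is not attained.

\begin{rem}
The corresponding question for $\gamma^U_k$, also raised in \cite{KL2}, is much easier. Put $G=\prod_{i<k}i!$. By \cite[Section 2]{BGR}, the Laplace transform of $\gamma^U_k$ is
\[
G^{-2}\det\Big(\int_0^1x^{i+l}e^{-sx}\,dx\Big)_{0\le i,l<k}.
\]
Each entry is $(i+l)!\,s^{-i-l-1}(1-e^{-s}\pi_{i+l}(s))$, where $\pi_{i+l}$ is a polynomial with constant term $1$. Also $\det((i+l)!)=G^2$. So the coefficient of $e^{-as}s^{-k^2}$ in the transform is $(-1)^a\binom ka$, and no lower power of $s$ occurs. By \eqref{eq:inv}, the leading term of $\gamma^U_k$ on $[h,h+1]$ is $(-1)^h\binom{k-1}hc^{k^2-1}/(k^2-1)!$. This matches the tables in \cite{BGR}.
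\end{rem}

\end{document}
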